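\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[title]{appendix}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Approximating Submodular Team Contracts with Demand Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A principal motivates a team by paying its members shares of a project's reward. Effort is hidden, and the probability of success is a submodular function of the set of agents who work. We ask how much of the optimal profit she can secure with polynomially many value and demand queries. We give a deterministic algorithm with approximation ratio $3/2+\eta$ for every $\eta>0$. The best ratio previously known for submodular rewards was $2.311$, obtained with value queries. We also prove that no randomized algorithm with polynomially many queries has a ratio below $775/567>1.366$. The optimal ratio therefore lies between $1.366$ and $1.5$; we do not determine its exact value. The upper bound improves to $13/9+\eta$ when individual costs are small, and it yields a $(2+\eta)$-approximation for the joint design of information and team contracts.
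\end{abstract}

\section{Introduction}

Firms often reward a group for an outcome without seeing who contributed to it. A laboratory pays a bonus if a compound passes its trial, and a partnership divides its fee if a case is won. When workers are substitutes, each new member makes the others less pivotal. All of them must then be promised more before they will work. Choosing a team thus means choosing both its output and the marginal contribution of every member.

We study this choice in the model of \citet{DEFK23}. The probability of success is a monotone submodular function of the team. The principal learns about it through value queries, which return the output of a team, and demand queries, which return the best team at given wages. With both kinds of query, a constant fraction of the optimal profit is attainable, while an approximation scheme is not \citep{DEFK23,DEFK25}. The best attainable constant is unknown. To our knowledge, the best guarantee for submodular rewards, with either kind of query, is the ratio $2.311$ of \citet{DLTW26}.

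A natural benchmark is to offer each agent a wage proportional to the square root of his cost and to ask for the demanded team. The members of that team have large marginal contributions. However, demand can jump as wages fall, from a team that is too small to one that is too large.

Our main result shows that such jumps do limited damage. The principal takes the teams on the two sides of a jump and grows the smaller one with members of the larger. She then dismisses agents one at a time and keeps the most profitable team she has seen. This earns two thirds of the optimal profit, up to an arbitrarily small loss.

We also show that more than a quarter of the profit must sometimes be lost. A demand query favors teams with high output. A team can be valuable for the opposite reason: it produces little without one key member, who is therefore cheap to motivate. Such a team can be hidden from value and demand queries at once. This gives a lower bound of $775/567$. The two bounds are within ten percent of each other, but they do not match.

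\subsection*{Related Literature}

Moral hazard in teams goes back to \citet{Holmstrom82}, and its combinatorial study to \citet{BFNW12}. \citet{DEFK23} give constant-factor algorithms for submodular rewards with value queries and for XOS rewards with demand queries. We use their square-root wages and their Cauchy--Schwarz bound on profit. \citet{EFS24} rule out a polynomial-time approximation scheme for submodular rewards with value queries unless $\mathrm P=\mathrm{NP}$. \citet{DEFK25} rule one out when demand queries are also allowed.

The closest paper is \citet{DLTW26}. Their algorithm alternates between pruning a team and refilling it greedily, and it enumerates the agents with large incentive shares. We also prune and enumerate. The new ingredients are a bound on the height of a jump in demand and a pruning inequality that charges only for the single most expensive agent. Together they reduce the analysis to one quadratic inequality.

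Combining two demanded sets that straddle a budget is an idea of \citet{BDO12}, who study budgeted maximization with demand queries. Here there is no fixed budget, and profit depends on marginal contributions as well as on output. Our lower bound uses the standard device of a randomly placed hidden set, as in \citet{SF11}.

Section~\ref{sec:model} presents the model. Section~\ref{sec:main} states the two bounds and describes the algorithm. Section~\ref{sec:apps} gives two applications, and Section~\ref{sec:conc} concludes. Complete proofs are in the appendices.

\section{Model}
\label{sec:model}

\subsection{Environment}

There is a principal and a set $N$ of $n$ agents. Agent $i$ either works, at cost $c_i\ge0$, or shirks, at no cost. If the team $S\subseteq N$ works, the principal's expected reward is $f(S)\ge0$. We write $S+i$ and $S-i$ for adding and removing an agent, and $f(i\mid S)=f(S+i)-f(S)$. The function $f$ is monotone and submodular: $f(i\mid S)\ge f(i\mid T)\ge0$ whenever $S\subseteq T$. We allow $f(\emptyset)>0$.

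\subsection{Agent Incentives}

A contract gives each agent a share of the reward. A member $i$ of $S$ is willing to work if and only if his share times $f(i\mid S-i)$ is at least $c_i$. The cheapest contract that makes $S$ an equilibrium pays these minimal shares to members and nothing to anyone else. The principal's profit is then
\[
g(S)=f(S)\left(1-\sum_{i\in S}\frac{c_i}{f(i\mid S-i)}\right).
\]
An agent with zero cost needs no share. If a member has positive cost and zero marginal contribution, we set $g(S)=-\infty$.

\subsection{Principal's Problem}

The principal knows the costs and accesses $f$ through queries. A \emph{value query} at $S$ returns $f(S)$. A \emph{demand query} at wages $w\in\mathbb R_+^N$ returns a maximizer of $f(S)-\sum_{i\in S}w_i$. Arithmetic operations, including square roots, count as single steps.

Let $\OPT=\max_S g(S)$. An algorithm is a $\beta$-approximation if on every instance it outputs a team with expected profit at least $\OPT/\beta$.

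\section{Approximately Optimal Contracts}
\label{sec:main}

Our results bound the best ratio from both sides.

\begin{theorem}
\label{thm:upper}
For every $\eta>0$ there is a deterministic $(3/2+\eta)$-approximation that runs in time $n^{O(1/\eta)}\cdot\mathrm{poly}(1/\eta)$ with value and demand queries.
\end{theorem}

\begin{theorem}
\label{thm:lower}
Let $\beta<775/567$. For infinitely many $n$, no randomized algorithm that makes at most $2^{n^{1/8}/4}$ value and demand queries is a $\beta$-approximation on instances with $n$ agents.
\end{theorem}

\subsection{Square-Root Benchmark}

Define the \emph{size} of an agent and of a team by
\[
b_i=\sqrt{c_i},\qquad B(S)=\sum_{i\in S}b_i .
\]
The marginal contributions in a team sum to at most its output. The Cauchy--Schwarz inequality therefore gives $g(S)\le f(S)-B(S)^2$ for every team with nonnegative profit. Conversely, suppose that each member of $S$ contributes at least $\nu b_i$, where $\nu>0$. Then his share is at most $b_i/\nu$, and
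\begin{equation}
\label{eq:rate}
g(S)\ge f(S)\left(1-\frac{B(S)}{\nu}\right).
\end{equation}
Both bounds place a team in the plane of size and output. Demand queries at wages $\mu b_i$ trace the concave envelope of all teams in that plane. The optimal team lies on or below this envelope, but possibly under a long chord whose interior no query returns.

\subsection{Intuition for Theorem~\ref{thm:upper}}

Let $A$ be the best profit the algorithm finds, and suppose for now that all agents are small. Take any team and repeatedly dismiss the member with the lowest contribution per unit of size. No team along the way earns more than $A$. By \eqref{eq:rate}, this forces the original team to satisfy
\[
\sqrt{f(S)}\le \sqrt A+\frac{B(S)}2 .
\]
If the optimal team satisfied the same inequality, we would have $\OPT\le\frac43A$.

The optimal team need not satisfy it, because the boundary is a convex parabola and a chord can pass above it. But the teams obtained by merging the two ends of the chord must also stay below the parabola. This limits how high the chord can be. We show that it is enough to replace the coefficient $1/2$ by $1/\sqrt3$, which gives $\OPT\le\frac32A$.

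Large agents cause a second loss, since dismissing one of them may skip over the best team size. This loss is offset by a gain. The algorithm can guess the large agents and place them on both sides of the jump, so their sizes keep the coefficient $1/2$. The offset is sufficient unless one agent contributes more than two thirds of the optimal team's output. In that case, hiring him alone is good enough.

\subsection{Implementation}
\label{sec:alg}

The algorithm uses two procedures, with ties broken arbitrarily.

\begin{itemize}
\item $\textsc{Thin}(R)$ starts from $R$. While the current team $S$ has a member of positive size, it removes such a member with the smallest $f(i\mid S-i)/b_i$.
\item $\textsc{Grow}(R,W)$ starts from $R$ and adds the agents of $W\setminus R$ one at a time. It adds those of size zero first. After that, it adds an agent with the largest $f(i\mid S)/b_i$, where $S$ is the current team.
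\end{itemize}
Each procedure \emph{visits} every team that it passes through, including the first and the last.

\medskip
\noindent\textbf{Algorithm.} Fix $\varepsilon\in(0,1/2]$ and let $K=\lceil1/\varepsilon\rceil$.
\begin{enumerate}
\item List every team with at most $K$ members.
\item For each $L\subseteq N$ with $|L|=K$ and each positive $F\in\{f(\{i\}):i\in N\}$, let
\[
U=\Bigl\{i\notin L:\ b_i\le\min_{l\in L}b_l,\ f(\{i\})\le F\Bigr\}.
\]
\begin{enumerate}
\item Let $\mu_k=\varepsilon\sqrt F\,(1+\varepsilon)^k$ for $k=0,\dots,\bar k$, where $\bar k$ is the first index with $\mu_k\ge n\sqrt F/\varepsilon$. For each $k$, make a demand query with wage $0$ on $L$, wage $\mu_kb_i$ on $U$, and wage $2f(N)$ elsewhere. Let $T_k\subseteq U$ be the answer with $L$ removed.
\item Run \textsc{Thin} on each $L\cup T_k$. For $k\ge1$, also run it on each team visited by $\textsc{Grow}(L\cup T_k,T_{k-1})$. List every team that \textsc{Thin} visits.
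\end{enumerate}
\item Output the listed team with the highest profit.
\end{enumerate}

\subsection{A Proof Sketch of Theorems~\ref{thm:upper} and~\ref{thm:lower}}

Normalize the optimal team's output to one. Let $b$ be the size of its largest member and $m$ his marginal contribution. Let $\sqrt3\,y$ be the total size of the other members. The pruning inequality (Lemma~\ref{lem:thin}) and the bound on jumps (Lemma~\ref{lem:jump}) give
\[
A\ge(1-y)(1-y-b)-O(\varepsilon).
\]
The Cauchy--Schwarz inequality, applied to the other members, gives
\[
\OPT\le1-\frac{b^2}{m}-\frac{3y^2}{1-m}.
\]
For $m\le2/3$, the quadratic in the first display is at least two thirds of the right side of the second (Lemma~\ref{lem:quad}).

The lower bound uses one large agent and many small ones. A typical group of small agents duplicates part of the large agent's work, which makes him expensive to motivate. One hidden group does not. Hiding this group only \emph{lowers} the output of teams. Hence a demanded team stays demanded unless its own output changes, and that is exponentially unlikely.

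\section{Applications}
\label{sec:apps}

\subsection{Large Teams}

When no single cost is significant, the loss from large agents disappears and a sharper form of the bound on jumps applies.

\begin{proposition}
\label{prop:small}
If $c_i\le\varepsilon^4\,\OPT$ for every agent, the algorithm earns at least $(9/13-108\varepsilon)\OPT$.
\end{proposition}

Thus the ratio tends to at most $13/9<1.445$ as $\varepsilon\to0$.

\subsection{Joint Design of Information and Contracts}

Suppose that the reward function $f_\omega$ depends on a state $\omega$ drawn from a finite set, and that only the principal observes the state. She commits to a public signal and to a contract for each realization of the signal. \citet[Main Theorem~1]{DLTW26} prove the following. If every $f_\omega$ is monotone and submodular, then revealing the state and using the optimal contract in each state earns at least $3/4$ of the optimal joint profit. Running our algorithm in each state gives the next result.

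\begin{corollary}
For every fixed $\eta>0$, the optimal joint profit can be approximated within $2+\eta$ in polynomial time, given value and demand queries to each $f_\omega$.
\end{corollary}

The previous ratio, obtained with value queries, was $3.081$.

\section{Conclusion}
\label{sec:conc}

With demand queries, a principal whose agents are substitutes can secure almost two thirds of the optimal profit. She cannot in general secure $73.2$ percent of it. The exact constant remains open. Our upper bound pays for jumps in demand, whereas our hard instance does not exploit them. Determining the true cost of these jumps is the natural next step.

\clearpage
\begin{appendices}
\counterwithin{lemma}{section}
\renewcommand{\thelemma}{\Alph{section}\arabic{lemma}}

\section{Proof of Theorem~\ref{thm:upper} and Proposition~\ref{prop:small}}

We begin with the two procedures.

\begin{lemma}
\label{lem:thin}
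Suppose that every member of $R$ has size at most $b$, and that every team visited by $\textsc{Thin}(R)$ has profit at most $A$, where $A\ge0$. Then
\[
\sqrt{f(R)}\le\sqrt{A+b^2/4}+B(R)/2 .
\]
\end{lemma}

\begin{proof}
Let $D=\sqrt{A+b^2/4}$. If $B(R)=0$, then $f(R)=g(R)\le A$ and we are done. So assume that $B(R)>0$, which implies $D>0$.

Write the visited teams as $R_0\subset\dots\subset R_J=R$, and let $t_k=B(R_k)$, so that $t_0=0$. For $k\ge1$, let
\[
\nu_k=\frac{f(R_k)-f(R_{k-1})}{t_k-t_{k-1}} .
\]
By the rule of \textsc{Thin}, every $i\in R_k$ has $f(i\mid R_k-i)\ge\nu_kb_i$. Marginal contributions rise as agents leave, so $\nu_1\ge\dots\ge\nu_J\ge0$. Put $\nu_0=\infty$. By \eqref{eq:rate},
\begin{equation}
\label{eq:nodes}
f(R_k)(1-t_k/\nu)\le A\qquad\text{for every finite }\nu\in(0,\nu_k].
\end{equation}

Let $\varphi$ be the piecewise linear function through the points $(t_k,f(R_k))$. It is concave and nondecreasing. Choose $t\in[0,t_J]$ to maximize $\varphi(x)-Dx-x^2/2$ over that interval, and put $\nu=t+D$. Then the line
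\[
\ell(x)=\varphi(t)+\nu(x-t)
\]
lies weakly above $\varphi$ on $[0,t_J]$. Define $q(x)=\ell(x)(1-x/\nu)$. This is a quadratic with leading coefficient $-1$.

We claim that $q(t)\le D^2$. If $t=t_k$ for some $k$, then $\nu\le\nu_k$, and \eqref{eq:nodes} gives $q(t)\le A$. If $t_{k-1}<t<t_k$, then $\nu=\nu_k\le\nu_{k-1}$, and $\ell$ agrees with $\varphi$ at both ends of this segment. By \eqref{eq:nodes}, $q\le A$ at both ends. Hence
\[
q(t)\le A+(t-t_{k-1})(t_k-t)\le A+b^2/4 .
\]
This proves the claim.

Since $q(t)=\varphi(t)D/\nu$, we obtain $\varphi(t)\le D\nu$. Using $t=\nu-D$,
\[
f(R)\le\ell(t_J)\le\nu\,(2D+t_J-\nu)\le(D+t_J/2)^2 .\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:grow}
Suppose that every member of $W$ has size at most $\sigma$. Let $C>0$ satisfy $C\ge B(W\setminus R)$. For every $t\in[0,C]$, $\textsc{Grow}(R,W)$ visits a team $R'$ with
\[
B(R')\le B(R)+t+\sigma,\qquad
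f(R')\ge f(R)+\frac tC\bigl(f(R\cup W)-f(R)\bigr).
\]
\end{lemma}

\begin{proof}
Let $C'=B(W\setminus R)$. If $t\ge C'$, take $R'=R\cup W$. Otherwise, consider the visited teams from the moment when all agents of size zero have been added. Interpolate their added output linearly as a function of their added size. By submodularity and the greedy rule, the interpolant is concave. It is also nonnegative and nondecreasing. Its value at $t$ is therefore at least $t/C'\ge t/C$ times its value at $C'$. Let $R'$ be the first of these teams whose added size is at least $t$.
\end{proof}

The next lemma bounds the height of a jump. Its second hypothesis describes the teams obtained by merging the two ends.

\begin{lemma}
\label{lem:jump}
Let $p>0$, $0\le B_1<B_2$ and $0\le f_1\le f_2$. Suppose that $f_2\le(p+B_2/2)^2$ and that
\begin{equation}
\label{eq:merge}
f_1+\frac t{B_2}(f_2-f_1)\le\Bigl(p+\frac{B_1+t}2\Bigr)^2\qquad\text{for all }t\in[0,B_2].
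\end{equation}
Let $\ell$ be the line through $(B_1,f_1)$ and $(B_2,f_2)$. Then every $x\in[B_1,B_2]$ satisfies
\[
\ell(x)\le\bigl(p+x/\sqrt3\bigr)^2
\qquad\text{and}\qquad
\ell(x)-x^2\le\tfrac{13}9\,p^2 .
\]
\end{lemma}

\begin{proof}
By homogeneity, take $p=1$. Let $P(x)=(1+x/2)^2$. We have $P(x)\le(1+x/\sqrt3)^2$ and $P(x)-x^2\le4/3$ for all $x\ge0$. So we may assume that $\ell>P$ somewhere in $[B_1,B_2]$. Since $\ell\le P$ at both endpoints, there are $u,v$ with $B_1\le u<v\le B_2$ and
\[
P(x)-\ell(x)=\tfrac14(x-u)(x-v).
\]
Comparing coefficients gives
\[
\ell(x)=1-\frac{uv}4+\mu x,\qquad \mu=1+\frac{u+v}4 .
\]

\paragraph{Step 1: A constraint on $u$ and $v$.}
For $x\in[u,v]$, put $t=x-B_1$ in \eqref{eq:merge}. The left side equals $\ell(x)-\mu B_1(x-B_1)/B_2$. Therefore
\[
\tfrac14(x-u)(v-x)\le\frac{\mu B_1(x-B_1)}{B_2}\le\frac{\mu x^2}{4v}.
\]
The first inequality forces $B_1>0$, so $u>0$. At $x=2uv/(u+v)$, the outer inequality becomes $(v-u)^2\le4\mu u$. Substituting for $\mu$ yields
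\begin{equation}
\label{eq:uv}
v^2\le u(4+3v).
\end{equation}

\paragraph{Step 2: The first bound.}
For $x\ge0$, the arithmetic--geometric mean inequality gives
\[
\bigl(1+x/\sqrt3\bigr)^2-\ell(x)
=\frac{x^2}3+\frac{uv}4+\Bigl(\frac2{\sqrt3}-\mu\Bigr)x
\ge\Bigl(\sqrt{\frac{uv}3}+\frac2{\sqrt3}-\mu\Bigr)x .
\]
It suffices to show that $E:=(u+v)/4-\sqrt{uv/3}$ is at most $2/\sqrt3-1$. With $w=\sqrt{u/v}\in(0,1)$,
\[
E=\frac v4\bigl(1-\sqrt3\,w\bigr)\bigl(1-w/\sqrt3\bigr).
\]
If $w\ge1/\sqrt3$, then $E\le0$. Otherwise \eqref{eq:uv} gives $v\le4w^2/(1-3w^2)$, and so
\[
E\le\frac w{1+\sqrt3\,w}\cdot w\Bigl(1-\frac w{\sqrt3}\Bigr).
\]
Both factors increase on $[0,1/\sqrt3]$. Hence $E\le1/9<2/\sqrt3-1$.

\paragraph{Step 3: The second bound.}
Maximizing over $x$ gives
\[
\ell(x)-x^2\le V:=1-\frac{uv}4+\frac{(4+u+v)^2}{64}.
\]
If $v\le2/3$, then $V\le1+(16/3)^2/64=13/9$. If $v>2/3$, then $\partial V/\partial u=(4+u-7v)/32$ is negative for $u\le v$. By \eqref{eq:uv}, $V$ is then at most its value at $u=v^2/(4+3v)$. At that point,
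\[
\frac{13}9-V=\frac{2(v^2-v-5/2)^2+2v/3-1/18}{4(4+3v)^2}>0 .\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:quad}
For all real $b,y$ and all $m\in(0,2/3]$,
\[
(1-y)(1-y-b)\ge\frac23\Bigl(1-\frac{b^2}m-\frac{3y^2}{1-m}\Bigr).
\]
\end{lemma}

\begin{proof}
Three times the difference between the two sides is
\[
3(1-y)^2-3(1-y)b+\frac{2b^2}m+\frac{6y^2}{1-m}-2 .
\]
Its minimum over $b$ is $C_1(1-y)^2+C_2y^2-2$, where $C_1=3(8-3m)/8$ and $C_2=6/(1-m)$. The minimum of this expression over $y$ is $(1/C_1+1/C_2)^{-1}-2$. It is nonnegative exactly when $16\le(8-3m)(2+m)$, which holds for $0<m\le2/3$.
\end{proof}

We now analyze the algorithm. Let $A$ be the profit of its output, and let $S^*$ be an optimal team. Step 1 lists the empty team, so $A\ge0$. If $\OPT=0$ or $|S^*|\le K$, then $A=\OPT$, so assume otherwise. Scaling $f$ and the costs by a common factor does not affect the algorithm. We therefore normalize $f(S^*)=1$.

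For $i\in S^*$, let $m_i=f(i\mid S^*-i)$, and let $\alpha_i$ be his minimal share. Thus $b_i^2=\alpha_im_i$. Write $\alpha(T)=\sum_{i\in T}\alpha_i$, so that $\OPT=1-\alpha(S^*)$. Submodularity gives $\sum_{i\in S^*}m_i\le1$. For $T\subseteq S^*$, submodularity and the Cauchy--Schwarz inequality give
\begin{equation}
\label{eq:subsets}
g(T)\ge f(T)\bigl(1-\alpha(T)\bigr),\qquad
B(T)^2\le\alpha(T)\sum_{i\in T}m_i .
\end{equation}
In particular, $B(S^*)\le1$ and $\OPT\le1-B(S^*)^2$.

\begin{lemma}
\label{lem:scale}
If $m_i\le2/3$ for every $i\in S^*$ with $\alpha_i\ge1/4$, then $\OPT\ge1/12$.
\end{lemma}

\begin{proof}
If some $\alpha_i\ge1/4$, then \eqref{eq:subsets} gives $g(S^*-i)\ge(1-m_i)\alpha_i\ge1/12$. Otherwise, split $S^*$ into two parts by adding each agent to the part with the smaller total share. The totals differ by at most $1/4$, so each is at most $5/8$. By subadditivity, one part has output at least $1/2$. Its profit is at least $3/16$.
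\end{proof}

Consider the iteration in which $L$ consists of the $K$ largest members of $S^*$ and $F=\max_{i\in S^*}f(\{i\})$. Then $F\le1$ and $S^*\setminus L\subseteq U$. Every member of $U$ has size at most $B(S^*)/K\le\varepsilon$. Let $j$ be a largest member of $L$, and define
\[
b=b_j,\qquad
\hat B=\max\{B(S^*\setminus L),\varepsilon\},\qquad
p=\sqrt{A+b^2/4}+\frac{B(L)+\varepsilon}2 .
\]

\begin{lemma}
\label{lem:cover}
We have $1-\varepsilon\le(p+\hat B/\sqrt3)^2$ and $1-\varepsilon-\hat B^2\le\frac{13}9p^2$.
\end{lemma}

\begin{proof}
No agent in $L\cup U$ is larger than $b$. By Lemma~\ref{lem:thin}, every team $L\cup T$ on which \textsc{Thin} is run satisfies
\begin{equation}
\label{eq:parabola}
\sqrt{f(L\cup T)}\le p+\frac{B(T)-\varepsilon}2 .
\end{equation}
By monotonicity, $T_k$ maximizes $f(L\cup T)-\mu_kB(T)$ over $T\subseteq U$. Comparing it with $S^*\setminus L$ gives
\begin{equation}
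\label{eq:demand}
f(L\cup T_k)-\mu_kB(T_k)\ge1-\mu_kB(S^*\setminus L).
\end{equation}
Comparing it with the empty set gives $\mu_kB(T_k)\le f(L\cup U)\le nF$. Hence $B(T_{\bar k})\le\varepsilon\sqrt F\le\hat B$. Let $k$ be the smallest index with $B(T_k)\le\hat B$.

\paragraph{Case 1: $k=0$.}
Since $\mu_0\le\varepsilon$ and $B(S^*\setminus L)\le1$, \eqref{eq:demand} gives $f(L\cup T_0)\ge1-\varepsilon$. By \eqref{eq:parabola}, $1-\varepsilon\le(p+\hat B/2)^2$. Both claims follow, because $(p+x/2)^2-x^2\le\frac43p^2$ for all $x$.

\paragraph{Case 2: $k\ge1$.}
Let
\[
B_1=B(T_k),\quad f_1=f(L\cup T_k),\quad B_2=B(T_{k-1}),\quad f_2=f(L\cup T_{k-1}).
\]
Then $B_1\le\hat B<B_2$. Since $T_{k-1}$ is demanded at $\mu_{k-1}$, the line $\ell$ through $(B_1,f_1)$ and $(B_2,f_2)$ has slope at least $\mu_{k-1}=\mu_k/(1+\varepsilon)$. With \eqref{eq:demand}, this gives
\[
\ell(\hat B)\ge\frac{f_1+\mu_k(\hat B-B_1)}{1+\varepsilon}\ge\frac1{1+\varepsilon}\ge1-\varepsilon .
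\]
By \eqref{eq:parabola}, $f_2\le(p+B_2/2)^2$. Now apply Lemma~\ref{lem:grow} with $R=L\cup T_k$, $W=T_{k-1}$, $C=B_2$ and $\sigma=\varepsilon$. Since $f(R\cup W)\ge f_2$, applying \eqref{eq:parabola} to the resulting teams gives \eqref{eq:merge}. Lemma~\ref{lem:jump} at $x=\hat B$ then proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose first that some $m_i>2/3$. By \eqref{eq:subsets},
\[
A\ge g(\{i\})\ge m_i(1-\alpha_i)\ge\tfrac23\OPT .
\]
So assume that all $m_i\le2/3$. Then $\OPT\ge1/12$ by Lemma~\ref{lem:scale}.

Let $y=B(S^*-j)/\sqrt3$. Take square roots in the first claim of Lemma~\ref{lem:cover}, and use $\sqrt{1-\varepsilon}\ge1-\varepsilon$, $\hat B\le B(S^*\setminus L)+\varepsilon$ and $1/2\le1/\sqrt3$. This gives
\[
\sqrt{A+b^2/4}\ge z-3\varepsilon,\qquad\text{where }z=1-y-b/2 .
\]
Since $B(S^*)\le1$, we have $z\in[0,1]$. Hence $A+b^2/4\ge z^2-6\varepsilon$, that is,
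\begin{equation}
\label{eq:A}
A\ge(1-y)(1-y-b)-6\varepsilon .
\end{equation}

If $b=0$, then $y=0$ and $A\ge1-6\varepsilon\ge\OPT-6\varepsilon$. If $b>0$, then $m_j>0$. Applying \eqref{eq:subsets} to $S^*-j$ gives
\[
\OPT=1-\alpha_j-\alpha(S^*-j)\le1-\frac{b^2}{m_j}-\frac{3y^2}{1-m_j}.
\]
Lemma~\ref{lem:quad} and \eqref{eq:A} now give $A\ge\frac23\OPT-6\varepsilon$. In both cases,
\[
A\ge\bigl(\tfrac23-72\varepsilon\bigr)\OPT .
\]

There are at most $n^{K+1}$ pairs $(L,F)$. Each requires $O(\varepsilon^{-1}\log(n/\varepsilon))$ demand queries, and each demand query is followed by polynomially many steps. Taking $\varepsilon$ to be a small constant multiple of $\min\{\eta,1\}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Under our normalization, $A\le\OPT\le1$, so every size is at most $\varepsilon^2$. If $\alpha_i\ge1/4$, then $m_i\le4c_i\le1/4$. Lemma~\ref{lem:scale} therefore gives $\OPT\ge1/12$.

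We have $B(L)\le K\varepsilon^2\le2\varepsilon$. Hence $p\le\sqrt A+2\varepsilon$ and $p^2\le A+6\varepsilon$. Also $\hat B\le B(S^*)+\varepsilon$, so
\[
1-\varepsilon-\hat B^2\ge1-B(S^*)^2-4\varepsilon\ge\OPT-4\varepsilon .
\]
The second claim of Lemma~\ref{lem:cover} yields $A\ge\frac9{13}\OPT-9\varepsilon\ge(\frac9{13}-108\varepsilon)\OPT$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

Let $s$ be a large integer and put $k=s^4$. All $o(1)$ terms refer to $s\to\infty$. There is one large agent $j$, with cost $4/25$. There is also a set $M$ of $4k^2$ small agents, each with cost $1/(100k^2)$. Thus $n=4s^8+1$.

Fix $T\subseteq M$ with $|T|=k$. For a team $S$, let $e=1$ if $j\in S$ and $e=0$ otherwise. Define
\[
x=|S\cap M|,\qquad r=|(S\cap M)\setminus T|+\min\{|S\cap T|,s\}.
\]
With $\gamma=(1-s^{-2})/k$, let
\[
f_T(S)=\frac25\,e+\frac3{10}\min\Bigl\{1,\,e+\frac r{s^2}\Bigr\}
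+\frac15\min\Bigl\{1,\,\frac r{s^3}+\gamma x\Bigr\}+\frac{\min\{x,k\}}{10k}.
\]
Let $f_0$ be given by the same formula with $r$ replaced by $x$. It does not depend on $T$.

As functions of $S$, each of $e$, $x$ and $r$ is monotone and submodular. These properties are preserved by nonnegative sums and by taking the minimum with a constant. So $f_T$ and $f_0$ are monotone and submodular, with values in $[0,1]$. Since $r\le x$, we have $f_T\le f_0$. Write $g_T$ and $g_0$ for the corresponding profits.

\begin{lemma}
\label{lem:hidden}
We have $g_T(T+j)=31/42-o(1)$.
\end{lemma}

\begin{proof}
At $S=T+j$, we have $r=s$ and $r/s^3+\gamma x=1$, so $f_T(S)=1$. The marginal contribution of $j$ is $\frac25+\frac3{10}(1-1/s)$, so his share tends to $8/35$. Removing a small agent leaves $r$ unchanged. His marginal contribution is therefore $\gamma/5+1/(10k)=(3/10-o(1))/k$. The shares of the $k$ small agents sum to $1/30+o(1)$. Finally, $1-8/35-1/30=31/42$.
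\end{proof}

\begin{lemma}
\label{lem:typical}
Every team satisfies $g_0(S)\le27/50+o(1)$.
\end{lemma}

\begin{proof}
We distinguish three ranges of $x$.

\paragraph{Case 1: $x\le s^3$.}
The last term of $f_0$ is $o(1)$. If $j\notin S$, output is at most $1/2+o(1)$. If $j\in S$ and $x\le s^2$, output is $7/10+o(1)$ and $j$ contributes at most $7/10$. Profit is then at most $\frac7{10}\cdot\frac{27}{35}+o(1)$. If $j\in S$ and $x>s^2$, output is at most $9/10+o(1)$ and $j$ contributes exactly $2/5$. Profit is then at most $\frac9{10}\cdot\frac35+o(1)$. Both products equal $27/50$.

\paragraph{Case 2: $s^3<x\le k$.}
The two middle terms of $f_0$ stay at their caps when any one agent leaves. Each small agent therefore contributes $1/(10k)$ and needs a share of $1/(10k)$. If $j$ is present, he contributes $2/5$ and needs a share of $2/5$. Put $t=x/(10k)\in(0,1/10]$. Profit is $(\frac12+t)(1-t)$ without $j$, and it is $(\frac9{10}+t)(\frac35-t)$ with him. On $[0,1/10]$ the first expression increases to $27/50$, and the second decreases from $27/50$.

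\paragraph{Case 3: $x>k$.}
Small agents contribute nothing, so $g_0(S)=-\infty$.
\end{proof}

Say that $S$ \emph{detects} $T$ if $f_T$ and $f_0$ differ at $S$ or at $S-i$ for some $i\in S$.

\begin{lemma}
\label{lem:detect}
If $T$ is a uniformly random $k$-element subset of $M$, then any fixed team detects $T$ with probability at most $2^{-s}$.
\end{lemma}

\begin{proof}
If $x>2k$, then $S$ and each $S-i$ contain at least $k$ small agents outside $T$. At these teams, the two middle terms are at their caps under both functions, so $S$ does not detect $T$. If $x\le2k$, detection requires $|S\cap T|>s$. This has probability at most
\[
\binom{x}{s+1}\Bigl(\frac k{|M|}\Bigr)^{s+1}\le\Bigl(\frac{2k^2}{|M|}\Bigr)^{s+1}\le2^{-s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let demand queries break ties by a fixed order on teams. Consider a deterministic algorithm that makes at most $Q\le2^{n^{1/8}/4}\le2^{s/2}$ queries, and run it on $f_0$. Record the team in each value query, the answer to each demand query, and the output. These teams do not depend on $T$. By Lemma~\ref{lem:detect}, with probability at least $1-(Q+1)2^{-s}=1-o(1)$, none of them detects a uniformly random $T$.

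On that event the algorithm has the same run on $f_T$. Value queries clearly receive the same answers. Let $S$ be the answer to a demand query under $f_0$. Since $f_T\le f_0$ and $f_T(S)=f_0(S)$, the team $S$ is demanded under $f_T$, and every team demanded under $f_T$ is also demanded under $f_0$. So the tie-breaking order again selects $S$.

The output has the same profit under both functions, because it does not detect $T$. By Lemma~\ref{lem:typical}, this profit is at most $27/50+o(1)$. Profit never exceeds one, so the expected profit over $T$ is also at most $27/50+o(1)$.

Averaging over random choices extends this bound to randomized algorithms. Hence every such algorithm earns at most $27/50+o(1)$ in expectation on some $f_T$. By Lemma~\ref{lem:hidden}, the optimum of that instance is at least $31/42-o(1)$. The ratio of these two quantities tends to $775/567$.
\end{proof}

\end{appendices}
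\end{document}
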